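\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Noninner automorphisms in class 2]{A short proof that finite
$p$-groups of class 2 admit noninner automorphisms of order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20D45; 20D15}
\keywords{Finite $p$-groups; nilpotency class 2; noninner automorphisms}
\begin{abstract}
We give a short proof of Abdollahi's theorem on noninner automorphisms
of order $p$ of finite $p$-groups of class 2, in the stronger form in
which the whole center is fixed elementwise. The proof is
self-contained and is the same for all primes.
\end{abstract}
\maketitle

\section{\bf Introduction}
Problem 4.13 of \cite{Kbook} asks whether every finite non-abelian
$p$-group $G$ has a noninner automorphism of order $p$. A positive
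answer, based on derivations and transfer, is given in a recent preprint
of M.~Y. K{\i}zmaz \cite{K}. For groups of class 2 the answer is much
older. When $p$ is odd, H. Liebeck \cite{L} found such an automorphism
which is the identity on the Frattini subgroup $\Phi(G)$. For arbitrary
$p$, A. Abdollahi \cite{A} found one which is the identity on $\Phi(G)$
or on $\Omega_1(Z(G))$. Later Abdollahi and S.~M. Ghoraishi \cite{AG}
obtained the following stronger form of this result, of which we give a
new proof.\\

\noindent{\bf Theorem.} Let $p$ be a prime and let $G$ be a finite
non-abelian $p$-group of class 2. Then some noninner automorphism of $G$
of order $p$ fixes every element of $Z(G)$, and in particular every
element of $\Omega_1(Z(G))$.\\

The proof in \cite{A} quotes \cite{L} for odd $p$ and for the reduction
to cyclic $G'$, and it quotes a theorem of M. Deaconescu and
G. Silberberg \cite{DS} for $|G'|=2$. It then constructs automorphisms
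in three remaining cases. The shortened proof for odd $p$ by R. Joshi
and S. Sarkar \cite[Section 3]{JS} also depends on \cite{L} and
\cite{DS}, and the extension in \cite{A2} to groups with $G/Z(G)$
powerful depends on \cite{A} and \cite{DS}.

Our proof uses none of these results, and its only case distinction is
whether $Z(G)$ is cyclic. If it is not, a count of central automorphisms
suffices. If it is, and $q=|G'|$, we choose $a,b$ with
$G'=\langle[a,b]\rangle$ and $a^q=b^q$. There is then an automorphism
which permutes the $q$ elements
\[
a,\quad b,\quad a^{-1}b^2,\quad a^{-2}b^3,\quad\dots,\quad a^{2-q}b^{q-1}
\]
cyclically, and its $(q/p)$th power is the one we want.

Several ingredients are borrowed. The count is standard (compare
\cite[Lemma 2.2]{A2} and \cite{Sh}). The factorization of $G$ in Remark
\ref{ext}, and its use to extend maps from $\langle a,b\rangle$ to $G$,
are as in \cite[Remarks 2.2 and 2.5]{A}; the factorization goes back at
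least to \cite{AY}. For $p=2$ and $q\geq4$, our involution agrees modulo
$Z(G)$ with the one in the last case of \cite{A}. What we add is that
$a^q=b^q$ can always be arranged, and that the cyclic permutation above
then handles all $p$ and $q$ at once.

We write $[x,y]=x^{-1}y^{-1}xy$, and $d(X)$ denotes the least number of
generators of a group $X$.

\section{\bf Preliminaries}
Throughout, $G$ is a finite non-abelian $p$-group of class 2 and
$q=|G'|$.

\begin{rem}\label{iden}
Commutators in $G$ are central, so $[x,y]$ is multiplicative in each
variable. In particular $[x^q,y]=[x,y]^q=1$, so all $q$th powers are
central. Moreover, for $x,y\in G$ and $t\geq0$,
\begin{gather}
(xy)^t=x^ty^t[y,x]^{t(t-1)/2},\label{pow}\\
(x^{-1}y^2)^t=y^{t-1}x^{-t}y^{t+1}.\label{shift}
\end{gather}
Here \eqref{pow} is the usual power formula, and \eqref{shift} holds
because both of its sides equal $x^{-t}y^{2t}[x,y]^{t(t-1)}$.
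\end{rem}

\begin{rem}\label{pair}
\emph{If $Z(G)$ is cyclic, there are $a,b\in G$ with
$G'=\langle[a,b]\rangle$ and $a^q=b^q$.}

Indeed, $G'$ is a cyclic $p$-group, so a commutator $[a,b]$ of largest
order generates it. By \eqref{pow},
\[
(ab)^q=a^qb^qe,\qquad e=[b,a]^{q(q-1)/2},
\]
and $e^p=1$ because $p(q-1)$ is even. Two of the central elements $a^q$,
$b^q$, $(ab)^q$ must have the same order: if their orders were
$p^i<p^j<p^k$, then raising the equation to the power $p^j$ would kill
$e$ and two of the three elements, but not the third. As
$[a,b]=[a,ab]=[ab,b]$, we may rename and assume that $|a^q|=|b^q|$.
Since $Z(G)$ is cyclic, $b^q=a^{mq}$ for some $m$ prime to $p$. Now
replace $a$ by $a^m$.
\end{rem}

\begin{rem}\label{ext}
\emph{Suppose that $G'=\langle[a,b]\rangle$, and put
$C=C_G(\langle a,b\rangle)$. Then $G=\langle a\rangle\langle b\rangle C$.
If $u,v\in\langle a,b\rangle$ satisfy $u^q=a^q$, $v^q=b^q$ and
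$[u,v]=[a,b]$, then
\[
a^ib^jx\longmapsto u^iv^jx\qquad(i,j\in\mathbb{Z},\ x\in C)
\]
is an endomorphism of $G$.}

To see this, put $w=[a,b]$. The homomorphism $g\mapsto([g,b],[a,g])$
from $G$ to $G'\times G'$ has kernel $C$ and sends $a^ib^j$ to
$(w^i,w^j)$. So each element of $G$ has the form $a^ib^jx$ with
$x\in C$, and it determines $i$ and $j$ modulo $q$. Two such expressions
for one element therefore differ only by moving powers of the central
elements $a^q=u^q$ and $b^q=v^q$ into $x$. Hence the map is well
defined. It is a homomorphism because the multiplication rule
\[
(a^ib^jx)(a^kb^ly)=a^{i+k}b^{j+l}(w^{-jk}xy)\qquad(x,y\in C)
\]
also holds with $u,v$ in place of $a,b$.
\end{rem}

\section{\bf Proof of the Theorem}
Write $Z=Z(G)$, and suppose first that $Z$ is not cyclic. Each
$f\in\mathrm{Hom}(G/Z,\Omega_1(Z))$ gives an endomorphism
$\alpha_f\colon g\mapsto gf(gZ)$ of $G$ which fixes $Z$ elementwise, and
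$\alpha_f\alpha_h=\alpha_{fh}$. So the maps $\alpha_f$ form an
elementary abelian $p$-subgroup of $\mathrm{Aut}(G)$ of rank
$d(G/Z)\,d(Z)$. The abelian group $\mathrm{Inn}(G)\cong G/Z$ has the
smaller rank $d(G/Z)$. Hence some $\alpha_f$ is noninner, as required.

Suppose now that $Z$ is cyclic. Take $a,b$ as in Remark \ref{pair}, and
put $c=a^{-1}b^2$. Then $[b,c]=[a,b]$, and $c^q=b^q=a^q$ by
\eqref{shift}. By Remark \ref{ext} there is an endomorphism $\sigma$ of
$G$ with $a^\sigma=b$ and $b^\sigma=c$ which fixes
$C=C_G(\langle a,b\rangle)\geq Z$ elementwise. For $t\geq0$ put
$a_t=a^{1-t}b^t$. By \eqref{shift} again,
\[
a_t^{\,\sigma}=b^{1-t}c^t=a^{-t}b^{t+1}=a_{t+1}.
\]
Since $a_q=a_0=a$ and $a_{q+1}=a_1=b$, the map $\sigma^q$ fixes $a$, $b$
and every element of $C$. Thus $\sigma^q=1$, and in particular $\sigma$
is an automorphism. For $0<t<q$ we have
\[
[a,a^{\sigma^t}]=[a,a_t]=[a,b]^t\neq1,
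\]
whereas $a$ commutes with all its conjugates, as they lie in $aZ$. So
$\sigma^t$ is noninner. Therefore $\sigma^{q/p}$ is a noninner
automorphism of order $p$ which fixes $Z$ elementwise.
\hfill$\Box$\\

\begin{rem}
If $Z$ is not cyclic or $p$ is odd, the automorphism just constructed
also fixes $\Phi(G)=G'G^p$ elementwise, so Liebeck's theorem follows as
well. For $\alpha_f$ this holds because $\Omega_1(Z)$ is elementary
abelian. Let $Z$ be cyclic and $p$ odd, and put $r=q/p$ and
$u=a^{-r}b^r$. Then $\sigma^r$ sends $a$ to $au$ and $b$ to $ub$.
Formula \eqref{pow} gives first $u^p=[a,b]^{qr(p-1)/2}=1$, and then
$(au)^p=a^p$ and $(ub)^p=b^p$. Hence $\sigma^r$ is the identity on
$\langle a^p,b^p,C\rangle$. This subgroup contains $G'$ and has
elementary abelian quotient, so it contains $\Phi(G)$. For $p=2$ one
cannot always fix $\Phi(G)$ elementwise, by the example in
\cite[p.~272]{L}.
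\end{rem}

\end{document}
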